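\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{float}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\floatstyle{boxed}
\newfloat{algorithm}{hbtp}{lop}
\floatname{algorithm}{Algorithm}

\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\hub}{hub}

\title{Optimal approximation of weak coloring numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many algorithms for sparse graphs start from a vertex ordering with small \emph{weak $m$-coloring number}.
If the best ordering has value $c$, the known polynomial-time algorithms find one of value $O(c^m)$, and the
known hardness results only exclude approximation factors close to one. We close this gap for every fixed $m\ge 2$,
up to a constant factor. In polynomial time, we find an ordering of value $O(c^{3/2})$ for $m=2$, and of value at most
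$(m+1)c^2$ for every $m$. Conversely, it is NP-hard to distinguish value $c$ from value $\Omega(c^{3/2})$ for $m=2$,
and from value $\Omega(c^2)$ for each $m\ge 3$.

The bound for general $m$ comes from a characterization of weak coloring numbers, up to a polynomial, by a linear program
that does not refer to orderings. This also gives an efficiently computable ordering that is within a fixed polynomial
of the optimum for all $m$ at once, and an approximation algorithm for distance domination that needs no ordering.
\end{abstract}

\section{Introduction}

Fix a linear ordering $\prec$ of the vertices of a graph $G$ and an integer $m\ge 1$. A vertex $u$ is
\emph{weakly $m$-accessible} from $v$ if $u$ and $v$ are the ends of a path of length at most $m$ whose earliest
vertex is $u$. Let $Q_m[v]$ be the set of all such vertices, including $v$ itself. The \emph{weak $m$-coloring number}
of the ordering is $\max_v |Q_m[v]|$, and $\wcol_m(G)$ is its minimum over all orderings. These parameters are due to
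Kierstead and Yang~\cite{ky}. Zhu~\cite{zhu} showed that a class has bounded expansion exactly when each of them is
bounded on the class.

Their algorithmic use is well illustrated by domination. A set of vertices is \emph{$k$-dominating} if every vertex
is within distance $k$ of it, and \emph{$m$-independent} if its elements have pairwise distances greater than $m$.

\begin{theorem}[Dvo\v{r}\'ak~\cite{dvorak}]\label{thm-dvorak}
Let $1\le m\le 2k+1$. Given an $n$-vertex graph and an ordering of its vertices with weak $m$-coloring number at most $c$,
one can find in time $O(c^2\max(k,m)n)$ a $k$-dominating set $D$ and an $m$-independent set $A$ with $|D|\le c^2|A|$.
\end{theorem}

Later algorithms, such as those for neighborhood covers~\cite{gks} and distributed domination~\cite{amiri}, follow the same
pattern: their guarantees depend on the ordering that they are supplied with. How good an ordering can be found?

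For $m=1$, a greedy algorithm finds an optimal one~\cite{mb}. Dvo\v{r}\'ak~\cite{dvorak} conjectured that the problem is
NP-complete for $m\ge 2$. This was confirmed by Grohe et al.~\cite{gkrss} for $m\ge 3$ and by Breen-McKay, Lavallee and
Sullivan~\cite{bls} for $m=2$. The latter paper also rules out approximation within a factor slightly greater than one.
On the positive side, it refines the admissibility-based algorithm of~\cite{dvorak} to obtain an ordering with weak
$m$-coloring number $O(c^m)$, where $c=\wcol_m(G)$. As far as we know, this is the best previous guarantee.
Thus, the right exponent was only known to lie between $1$ and $m$. We determine it for every $m$.

\begin{theorem}\label{thm-main}
There is a polynomial-time algorithm that, given a graph $G$ and an integer $m\ge 1$, returns an ordering of $V(G)$
with weak $m$-coloring number at most $(m+1)\wcol_m(G)^2$.
\end{theorem}

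\begin{theorem}\label{thm-two}
There is a polynomial-time algorithm that, given a graph $G$, returns an ordering of $V(G)$ with weak $2$-coloring
number at most $150\wcol_2(G)^{3/2}$.
\end{theorem}

For fixed $m$, both bounds are best possible up to a constant factor, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm-hard}
Let $\gamma_2=3/2$ and let $\gamma_m=2$ for $m\ge 3$. For every $m\ge 2$ and every sufficiently large integer $c$,
it is NP-hard to distinguish the graphs $G$ with $\wcol_m(G)\le c$ from those with $\wcol_m(G)\ge 10^{-5}c^{\gamma_m}$.
\end{theorem}

In particular, no weak coloring number with $m\ge 2$ has a constant-factor approximation. Since $c$ is a constant in
Theorem~\ref{thm-hard}, it does not help to let the exponent of the running time depend on $\wcol_m(G)$.

The proof of Theorem~\ref{thm-main} has two further consequences. Van den Heuvel and Kierstead~\cite{hk} proved that one
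ordering can serve all values of $m$ simultaneously, with bounds in terms of the coloring numbers for radius $2m$. They
observed that an efficient version of their construction depends on finding good orderings for the individual radii.
We obtain an efficient version that does not increase the radius and loses only a fixed polynomial.

\begin{theorem}\label{thm-uniform}
There is a polynomial-time algorithm that, given a graph $G$, returns a single ordering of $V(G)$ whose weak $m$-coloring
number is at most $m(m+1)^2\wcol_m(G)^2$ for every $m\ge 1$.
\end{theorem}

Hence, whenever the weak coloring numbers of a class grow polynomially in $m$, this is witnessed by one ordering of each
graph, and the ordering can be found without a drawing or a decomposition of the graph. For the related
\emph{strong} coloring numbers, a single ordering controlled by the densities of shallow minors was obtained very
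recently~\cite{strong}. The weak coloring numbers can be much larger than these densities~\cite{gkrss}, so that result
does not apply here.

Feeding the ordering of Theorem~\ref{thm-main} to Theorem~\ref{thm-dvorak} gives a ratio of order $\wcol_m(G)^4$, and by
Theorem~\ref{thm-hard}, better orderings are not available for $m\ge 3$. However, we can bypass the ordering.

\begin{theorem}\label{thm-dom}
There is a polynomial-time algorithm that, given a graph $G$ and integers $k$ and $m$ with $1\le m\le 2k+1$, returns a
$k$-dominating set $D$ and an $m$-independent set $A$ with $|D|\le (m+1)^2\wcol_m(G)^2|A|$.
\end{theorem}

Our main relaxation is a fractional variant of the $2$-hop (or hub) labelings of Cohen et al.~\cite{chkz}, in which every
short path has to contain a hub. Linear programming was used for a related representation of short distances
in~\cite{guidance}. The constraints for $m=2$ are modeled on transitive fraternal augmentations~\cite{grad}. The lower bound
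starts by composing a formula with itself, as Alekhnovich et al.~\cite{abmp} did for monotone satisfiability.
It does not use the PCP theorem.

Two questions remain open. Our algorithms solve linear programs, and unlike Theorem~\ref{thm-dvorak}, they do not
run in linear time. Moreover, we do not know whether the factor $m+1$ in Theorem~\ref{thm-main} is necessary.

\section{Proof of the main result}\label{sec-main}

In this section and the next one, we construct the orderings from solutions of two linear programs.
How to solve the programs is discussed in Section~\ref{sec-alg}.

The \emph{width} of a function $x:V(G)^2\to[0,\infty)$ is $\max_v\sum_h x(v,h)$. We call $x$ an \emph{$m$-hub function} if
every path $P$ of length at most $m$, with ends $u$ and $v$ (possibly $u=v$), satisfies
\begin{equation}\label{eq-hub}
\sum_{h\in V(P)}\min\bigl(x(u,h),x(v,h)\bigr)\ge 1.
\end{equation}
Let $\hub_m(G)$ be the minimum width of an $m$-hub function. Paths of length zero give $x(v,v)\ge 1$, so $\hub_m(G)\ge 1$.

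Given an ordering, set $x(v,h)=1$ if $h\in Q_m[v]$ and $x(v,h)=0$ otherwise. The earliest vertex of a path of length at
most $m$ is weakly $m$-accessible from both of its ends, so this is an $m$-hub function. Consequently,
$\hub_m(G)\le\wcol_m(G)$. To pass from a function back to an ordering, we use Algorithm~\ref{alg-main}, a weighted form of
the smallest-last rule~\cite{mb}.

\begin{algorithm}
\begin{itemize}
\item let $U:=V(G)$
\item as long as $U\neq\emptyset$:
\begin{itemize}
\item pick $h\in U$ for which $\sum_{u\in U}x(u,h)$ is smallest
\item place $h$ after all other vertices of $U$ and delete it from $U$
\end{itemize}
\end{itemize}
\caption{Turning a function into an ordering}\label{alg-main}
\end{algorithm}

\begin{lemma}\label{lemma-order}
If $x$ has width at most $c$, then the ordering found by Algorithm~\ref{alg-main} satisfies
$\sum_{u\preceq h}x(u,h)\le c$ for every vertex $h$.
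\end{lemma}
\begin{proof}
We have $\sum_{h\in U}\sum_{u\in U}x(u,h)\le c|U|$ for every set $U$. Hence, the vertex $h$ picked from $U$ satisfies
$\sum_{u\in U}x(u,h)\le c$, and at that moment, $U=\{u:u\preceq h\}$.
\end{proof}

\begin{lemma}\label{lemma-count}
Let $x$ be an $m$-hub function of width at most $c$. If an ordering satisfies $\sum_{u\preceq h}x(u,h)\le c'$ for every
vertex $h$, then its weak $m$-coloring number is at most $(m+1)cc'$.
\end{lemma}
\begin{proof}
Fix a vertex $v$. For $u\in Q_m[v]$, take a path $P$ of length at most $m$ from $v$ to $u$ whose earliest vertex is $u$.
As $P$ has at most $m+1$ vertices, (\ref{eq-hub}) and the Cauchy--Schwarz inequality give
$$\sum_{h:\,u\preceq h}x(v,h)\,x(u,h)\ge\sum_{h\in V(P)}\min\bigl(x(v,h),x(u,h)\bigr)^2\ge\frac1{m+1}.$$
Summing over $u\in Q_m[v]$ and exchanging the sums, we obtain
\[\frac{|Q_m[v]|}{m+1}\le\sum_h x(v,h)\sum_{u\preceq h}x(u,h)\le cc'.\qedhere\]
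\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Run Algorithm~\ref{alg-main} on an $m$-hub function of minimum width. By Lemmas~\ref{lemma-order} and~\ref{lemma-count},
the resulting ordering has weak $m$-coloring number at most $(m+1)\hub_m(G)^2\le(m+1)\wcol_m(G)^2$.
\end{proof}

Note that we have also proved the characterization
$$\hub_m(G)\le\wcol_m(G)\le(m+1)\hub_m(G)^2.$$

\section{Paths of length two}\label{sec-two}

For $m=2$, we use a different relaxation. A function $x:V(G)^2\to[0,1]$ is \emph{consistent} if
\begin{align}
x(u,v)+x(v,u)&=1&&\text{for every edge $uv$,}\label{eq-edge}\\
x(u,v)+x(v,u)&\ge x(h,u)&&\text{for every path $vhu$,}\label{eq-frat}\\
x(v,u)&\ge x(v,h)+x(h,u)-1&&\text{for every path $vhu$.}\label{eq-trans}
\end{align}
For any ordering, the indicator function of the relation $u\in Q_2[v]$ is consistent. Indeed, (\ref{eq-edge}) is clear.
If $u\prec h$, then the earliest vertex of the path $vhu$ is one of its ends, which gives~(\ref{eq-frat}).
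If $u\prec h\prec v$, then $u\in Q_2[v]$, which gives~(\ref{eq-trans}).

\begin{proof}[Proof of Theorem~\ref{thm-two}]
Let $x$ be a consistent function of minimum width. Put $L(v)=\{u:x(v,u)\ge 1/6\}$, and let $s$ be the maximum of $1$
and of the sizes of these sets. Then $s\le 6\wcol_2(G)$. Write $v\to h$ if $vh$ is an edge and $x(v,h)>2/3$.
We need the following properties.
\begin{itemize}
\item[(i)] If $uv$ is an edge, then $u\in L(v)$ or $v\in L(u)$.
\item[(ii)] If $vhu$ is a path, then $u\in L(v)$, or $v\in L(u)$, or both $v\to h$ and $u\to h$.
\item[(iii)] If $v\to h$, then $h\in L(v)$. If in addition $h\to z$, then $z\in L(v)$.
\end{itemize}
Property (i) follows from~(\ref{eq-edge}). For (ii), suppose by symmetry that $u\to h$ fails. Then $x(h,u)\ge 1/3$,
and by~(\ref{eq-frat}), one of $x(u,v)$ and $x(v,u)$ is at least $1/6$. In (iii), we have $z\neq v$ by~(\ref{eq-edge}),
and $x(v,z)>1/3$ by~(\ref{eq-trans}).

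For $U\subseteq V(G)$ and $z\in U$, let $M_U(z)=\{u\in U:z\in L(u)\}$. Say that $z$ is \emph{light} in $U$ if
$|M_U(z)|\le 2s$, and \emph{heavy} in $U$ if $|M_U(z)|>2s^{3/2}$. We claim that every nonempty set $U$ contains a vertex
$h$ that is not heavy and satisfies one of the following conditions:
\begin{itemize}
\item[(A)] $u\to h$ holds for at most $4\sqrt s$ vertices $u\in U$;
\item[(B)] $h\to z$ holds for at least $\sqrt s$ light vertices $z\in U$.
\end{itemize}
Since $\sum_{z\in U}|M_U(z)|\le s|U|$, at least $|U|/2$ vertices are light and at most $|U|/(2\sqrt s)$ are heavy.
A light vertex is not heavy, so we can assume that no light vertex satisfies (A). Then there are more than
$2\sqrt s\,|U|$ pairs $h\to z$ in $U$ with $z$ light. By (iii), each vertex $h$ starts at most $s$ of them, so the
heavy vertices start at most $\sqrt s\,|U|/2$ in total. Therefore, some vertex that is not heavy satisfies (B).

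We construct the ordering as in Algorithm~\ref{alg-main}, but in each step we pick a vertex given by the claim.
Let $U_h=\{u:u\preceq h\}$ be the set from which $h$ was picked. Fix a vertex $v$ and consider $u\in Q_2[v]\setminus\{v\}$.
There are at most $s$ choices of $u$ in $L(v)$. There are at most $2s^{3/2}$ choices with $v\in L(u)$, since $v$ is not heavy
in $U_v$. By (i) and (ii), for every other $u$ there is a vertex $h$ with $v\to h$, $u\to h$ and $u\in U_h$.
As $h\in L(v)$, the vertices $h$ satisfying (A) in $U_h$ account for at most $4s^{3/2}$ choices of $u$.

It remains to count the vertices $u$ for which $h$ satisfies (B) in $U_h$. If a vertex $z$ is ever light during the
construction, let $M(z)=M_U(z)$ for the largest of the sets $U$ in which it is light. Otherwise, let $M(z)=\emptyset$.
Thus, $|M(z)|\le 2s$. For each of the at least $\sqrt s$ vertices $z$ provided by (B), property (iii) gives
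$z\in L(v)\cap L(u)$, and so $u\in M_{U_h}(z)\subseteq M(z)$. Hence, the number of these vertices $u$ is at most
$$\frac1{\sqrt s}\sum_{z\in L(v)}|M(z)|\le 2s^{3/2}.$$
Altogether, $|Q_2[v]|\le 1+s+8s^{3/2}\le 10s^{3/2}\le 150\wcol_2(G)^{3/2}$.
\end{proof}

\section{Algorithmic aspects}\label{sec-alg}

Let $G$ have $n$ vertices. A consistent function of minimum width is an optimal solution of a linear program with
$O(n^3)$ constraints.

To find an $m$-hub function of minimum width, we can assume that $m\le n$. Introduce variables $y(u,v,h)\ge 0$ bounded
from above by both $x(u,h)$ and $x(v,h)$, and replace~(\ref{eq-hub}) by $\sum_{h\in V(P)}y(u,v,h)\ge 1$.
For fixed $u$ and $v$, view $y(u,v,h)$ as the weight of the vertex $h$. A lightest walk of length at most $m$ from
$u$ to $v$ can be found by dynamic programming, and it contains a path between the same ends that is no heavier.
Thus, we can find a violated constraint in polynomial time whenever there is one, and the ellipsoid method~\cite{gls}
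solves the program in time polynomial in $n$. All other steps in Sections~\ref{sec-main} and~\ref{sec-two} clearly
take polynomial time.

To handle all radii at once, we assign weights to them, as was done in~\cite{hk}.

\begin{proof}[Proof of Theorem~\ref{thm-uniform}]
It suffices to consider $m\le n$, since the sets $Q_m[v]$ do not change for larger $m$. For each such $m$, find an
$m$-hub function $x_m$ of width $c_m=\hub_m(G)$. The function
$$x=\sum_{m=1}^n\frac{x_m}{m(m+1)c_m}$$
has width at most $1$. Run Algorithm~\ref{alg-main} on $x$. By Lemma~\ref{lemma-order}, we have
$\sum_{u\preceq h}x_m(u,h)\le m(m+1)c_m$ for all $h$ and $m$. Lemma~\ref{lemma-count} now bounds the weak $m$-coloring number
of the ordering by $m(m+1)^2c_m^2$.
\end{proof}

For domination, we check that the argument of~\cite{dvorak} works with hubs in place of weakly accessible vertices.

\begin{proof}[Proof of Theorem~\ref{thm-dom}]
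Find an $m$-hub function $x$ of minimum width and let $L(v)=\{h:x(v,h)\ge 1/(m+1)\}$. The maximum size $s$ of these sets
is at most $(m+1)\wcol_m(G)$. By~(\ref{eq-hub}), every path of length at most $m$ between $u$ and $v$ meets
$L(u)\cap L(v)$. In particular, $v\in L(v)$.

Start with $D=A'=\emptyset$. As long as some vertex $a$ has distance greater than $k$ from $D$, add $a$ to $A'$ and add
$L(a)$ to $D$. In the end, $D$ is $k$-dominating and $|D|\le s|A'|$. Say that $a\in A'$ \emph{owns} $h$ if $h\in L(a)$ and
the distance between $a$ and $h$ is at most $k$. A vertex $h$ has at most one owner, since it belongs to $D$ once its first
owner has been selected.

Suppose that $a\in A'$ was selected before $b\in A'$ and that they are joined by a path of length at most $m$.
Take $h\in L(a)\cap L(b)$ on this path. When $b$ was selected, $h$ was already in $D$, so its distance from $b$ is at
least $k+1$. Hence, its distance from $a$ is at most $m-k-1\le k$, and $a$ owns a vertex of $L(b)\setminus\{b\}$.
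For each $b$, there are therefore at most $s-1$ such vertices $a$. Coloring $A'$ greedily in the order of selection
splits it into at most $s$ sets that are $m$-independent. The largest of them, $A$, satisfies $|D|\le s^2|A|$.
\end{proof}

\section{Lower bound}\label{sec-lower}

Throughout this section, $d\ge 4$ is a fixed power of two. A \emph{feedback set} of a directed graph is a set of arcs that
meets every directed cycle; parallel arcs are allowed. Our reductions start from the following problem.

\begin{lemma}\label{lemma-groups}
Given a loopless directed graph $H$ and a family of pairwise disjoint $d$-element sets of its arcs, called \emph{groups},
it is NP-hard to distinguish between the following cases:
\begin{itemize}
\item[\rm(a)] some feedback set of $H$ has at most one arc in each group;
\item[\rm(b)] every feedback set of $H$ contains a whole group.
\end{itemize}
\end{lemma}
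\begin{proof}
Let $\varphi$ be an instance of 3-SAT. We define acyclic networks $N_j$, each with a source, a sink and a family of
(possibly overlapping) groups of size $2^j$. The network $N_0$ is a single arc, which forms its only group.
To obtain $N_{j+1}$, join the source to the sink by internally disjoint directed paths of length three, one for each clause,
and label the arcs of each path by the literals of its clause. Then replace every arc by a copy of $N_j$, which inherits
the label. A group of $N_{j+1}$ is any union of two groups taken from two copies with complementary labels.
A \emph{cut} is a set of arcs meeting all directed paths from the source to the sink.

If $\varphi$ has a satisfying assignment, then $N_j$ has a cut with at most one arc in each group. This is clear for
$j=0$. In $N_{j+1}$, take such a cut in each copy of $N_j$ whose label is true. The union of these sets is a cut, and
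it meets at most one of the two halves of any group.

If $\varphi$ is unsatisfiable, then every cut of $N_j$ contains a group. Again, this is clear for $j=0$. A cut of $N_{j+1}$
contains a cut of one of the three copies of $N_j$ on each clause path. Two of these copies have complementary labels,
as otherwise $\varphi$ could be satisfied. By induction, the cut contains a group of each of the two copies, and thus a
group of $N_{j+1}$.

Take $j=\log_2 d$. As $d$ is fixed, $N_j$ has polynomially many arcs and groups. After we identify its source with its
sink, the cuts become exactly the feedback sets. To make the groups disjoint, add to each arc one parallel copy for every
group containing it, and let each group use its own copies instead of the original arcs. If $\varphi$ is satisfiable, the cut
found above together with all copies of its arcs shows that (a) holds. Conversely, given a feedback set, the original arcs that
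belong to it together with all their copies form a cut of $N_j$. Hence, (b) holds if $\varphi$ is unsatisfiable.
\end{proof}

Fix $m\ge 2$. We use two gadgets. A \emph{probe} with legs of length $\ell$ on a set $X$ of vertices consists of a new vertex,
its \emph{center}, joined to each vertex of $X$ by a path of length $\ell$ with new internal vertices. The paths are the
\emph{legs} and the vertices of $X$ are the \emph{feet}. To \emph{attach probes} to $X$ means to add $d^3|X|$ such probes,
disjoint except for their feet.

\begin{lemma}\label{lemma-probe}
Suppose that probes with legs of length $\ell<m$ are attached to $X$. If an ordering has weak $m$-coloring number $c\le d^3$,
then $\bigl|\bigcup_{x\in X}Q_{m-\ell}[x]\bigr|\le c$.
\end{lemma}
\begin{proof}
The earliest vertex of a leg with foot $x$ belongs to $Q_m[x]$. Hence, for each $x\in X$, there are fewer than $d^3$ probes
in which this vertex differs from $x$. It follows that in some probe, the earliest vertex of every leg is its foot.
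The center $z$ of this probe satisfies $Q_{m-\ell}[x]\subseteq Q_m[z]$ for all $x\in X$.
\end{proof}

A \emph{row} is a sequence of $d$ vertices, and a \emph{block} $B$ is a sequence of $d$ rows $B_1,\ldots,B_d$. Distinct rows
are always disjoint, and their vertices are called the \emph{core vertices}. To \emph{link} a row $A$ to a block $B$ not
containing it means, for every $j$, to join the $j$-th vertex of $A$ to each vertex of $B_j$ by a new path of length $m-1$.
Such a path is a \emph{link}; its \emph{tail} is in $A$ and its \emph{head} is in $B$. To link a block to $B$ means to link each
of its rows to $B$.

Given an ordering, the \emph{time} $t(A)$ of a row is the position of its $(d/4)$-th earliest vertex. The time $t(B)$ of a
block is the $(d/2)$-th smallest of the times of its rows. Distinct rows have distinct times.

\begin{lemma}\label{lemma-link}
If a row $A$ is linked to a block $B$ and $t(B)<t(A)$, then $\bigcup_{a\in A}Q_{m-1}[a]$ contains at least $d^2/16$ vertices
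that lie in $B$ or in the interiors of the links from $A$ to $B$.
\end{lemma}
\begin{proof}
For more than $3d/4$ indices $j$, the $j$-th vertex of $A$ has position at least $t(A)$. For $d/2$ indices $j$, we have
$t(B_j)\le t(B)$. At least $d/4$ indices have both properties, and for each of them, at least $d/4$ vertices of $B_j$ precede the
$j$-th vertex of $A$. This gives $d^2/16$ links whose heads precede their tails, pairwise disjoint except for the tails.
The earliest vertex of each of them differs from its tail and is weakly $(m-1)$-accessible from it.
\end{proof}

We now give the two reductions. In both, rigid precedence constraints are built from links, and an arc of $H$ becomes a
constraint that can be violated at a cost shared by its whole group.

\begin{lemma}\label{lemma-three}
Let $3\le m\le d$. From an instance of Lemma~\ref{lemma-groups}, we can construct in polynomial time a graph $G$ such that
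$\wcol_m(G)\le 10d$ in case {\rm(a)} and $\wcol_m(G)\ge d^2/16$ in case {\rm(b)}.
\end{lemma}
\begin{proof}
For each arc $e$ of $H$, create blocks $W_e$, $X_e$, $Y_e$ and $Z_e^1,\ldots,Z_e^d$. The \emph{chain} of a vertex $v$ of $H$
is a sequence listing first all blocks $Z_e^i$ with $e$ entering $v$, and then all blocks $W_e$ with $e$ leaving $v$.
The graph $G$ is obtained as follows.
\begin{itemize}
\item In each chain, link every block to the next one. For each arc $e$, link $W_e$ to $X_e$.
\item For all $e$ and $i$, add all edges between the rows $(X_e)_i$ and $(Y_e)_i$; we call them \emph{core edges}.
Link the row $(Y_e)_i$ to the block $Z_e^i$.
\item Attach probes with legs of length $1$ to each row of each chain and to each row of each $Y_e$. These are the \emph{row probes}.
\item For each group $g$ and each choice of vertices $x_e\in X_e$ for $e\in g$, attach probes with legs of length $m-1$ to
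$\{x_e:e\in g\}$. These are the \emph{group probes}.
\end{itemize}

Suppose that (b) holds and that some ordering has weak $m$-coloring number less than $d^2/16$. Every row that is linked to a
block carries row probes. By Lemmas~\ref{lemma-probe} and~\ref{lemma-link}, its time is thus smaller than the time of that block.
In particular, the times increase along each chain and $t(W_e)<t(X_e)$.

Call an arc $e$ \emph{broken} if $t((Y_e)_i)<t((X_e)_i)$ for some $i$. Suppose that $e$ is not broken and that $f$ leaves the
vertex entered by $e$. Choosing $i$ with $t((X_e)_i)=t(X_e)$, we obtain
$$t(W_e)<t((X_e)_i)<t((Y_e)_i)<t(Z_e^i)<t(W_f).$$
Therefore, the broken arcs form a feedback set, and so all arcs of some group $g$ are broken. For $e\in g$, let $x_e$ be the last
vertex of a row $(X_e)_i$ witnessing this. Then $Q_1[x_e]$ contains at least $d/4$ vertices of $Y_e$. The union of these $d$ sets has
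at least $d^2/4$ vertices, contradicting Lemma~\ref{lemma-probe} for the group probes on $\{x_e:e\in g\}$.

Suppose now that $F$ is a feedback set as in (a). Order $V(H)$ so that all arcs outside $F$ go forward. For each $v$ in this
order, list the vertices of the blocks $Y_e$ with $e$ entering $v$, then those of the chain of $v$ block by block, and then those of
the blocks $X_e$ with $e$ leaving $v$. All vertices outside the core come afterwards, within each probe in the order of their
distance from its center. In this ordering, the tail of every link precedes its head, and $X_e$ precedes $Y_e$ unless $e\in F$.

A \emph{cell} is either a row of a chain or a set $(X_e)_i\cup(Y_e)_i$. For a cell $C$, let $R(C)$ consist of $C$, the tails
of the links with heads in $C$, and the vertices joined to these tails by core edges. If $C$ is a row of a chain, the tails are
at most $d$ vertices of the preceding block, which meet no core edges, and at most one vertex of some $Y_e$. Otherwise, they are
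$d$ vertices of $W_e$. In both cases, $|R(C)|\le 3d+1$.

Let $x$ be a vertex of a cell $C$, and let $P$ be a path of length at most $m$ from $x$ to its earliest vertex $u$. Then $u$ is a core
vertex. Since $2(m-1)>m$, the path $P$ does not pass through a group probe and contains at most one link. Core edges and passages
through row probes do not leave a cell. If $P$ contains a link, it has at most one other edge, necessarily a core edge.
Consequently, $u\in R(C)$ unless $P$ traverses a link from its tail to its head. In that case, $u$ is not the head, and so
$P$ consists of a link starting at $x$ followed by a core edge. Then $P$ has length exactly $m$, the vertex $x$ belongs to some $W_e$,
and $u$ lies in a row of $Y_e$ determined by $x$. We conclude that
$$|Q_m[x]|\le 4d+1\qquad\text{and}\qquad Q_{m-1}[x]\subseteq R(C).$$

Finally, let $v$ be a vertex outside the core. The vertices of $Q_m[v]$ outside the core are reached by paths avoiding the core.
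They lie on the link containing $v$, or between $v$ and the center of its probe, and so there are fewer than $m$ of them.
Each core vertex of $Q_m[v]$ belongs to $Q_{m-1}[x]$, where $x$ is the core vertex closest to $v$ on the corresponding path.
We count these core vertices in three cases.
\begin{itemize}
\item If $v$ lies inside a link, there are two choices of $x$, giving at most $6d+2$ vertices.
\item If $v$ is the center of a row probe, all choices of $x$ lie in one cell, giving at most $3d+1$ vertices.
\item If $v$ lies in a group probe, all feet but at most one are at distance at least $m-1$ from $v$ within the probe.
The exceptional foot gives at most $3d+1$ vertices. Any other foot $x_e$ gives only vertices of $Q_1[x_e]$. This set is $\{x_e\}$ if
$e\notin F$, and it has at most $d+1$ vertices if $e\in F$. As the group has at most one arc in $F$, the total is at most $5d+1$.
\end{itemize}
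Since $m\le d$, we have $|Q_m[v]|\le 10d$ in all cases.
\end{proof}

For $m=2$, links are edges and the two kinds of probes cannot have different lengths. We compensate by adding one more level
to the construction.

\begin{lemma}\label{lemma-two}
From an instance of Lemma~\ref{lemma-groups}, we can construct in polynomial time a graph $G$ such that
$\wcol_2(G)\le 10d^2$ in case {\rm(a)} and $\wcol_2(G)\ge d^3/256$ in case {\rm(b)}.
\end{lemma}
\begin{proof}
A \emph{stack} $S$ is a sequence of $d$ blocks $S_1,\ldots,S_d$. Let $S_{p,j}$ denote the $j$-th row of $S_p$. To \emph{join} $S$ to a
stack $S'$ means to link the row $S_{p,j}$ to the block $S'_j$ for all $p$ and $j$. This gives each vertex of $S$ exactly $d$ neighbors in
$S'$. It also gives each vertex of $S'$ exactly $d$ neighbors in $S$, and they are the same for all vertices of a row of $S'$.

For each arc $e$ of $H$, create stacks $W_e$, $X_e$ and $Z_e$. The chain of $v\in V(H)$ lists first the stacks $Z_e$ with $e$ entering $v$,
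and then the stacks $W_e$ with $e$ leaving $v$. Join every stack of a chain to the next one, and for each arc $e$, join $W_e$ to $X_e$
and $X_e$ to $Z_e$. Attach probes with legs of length $1$ to each block of each chain, and to the set $\bigcup_{e\in g}(X_e)_{p,j}$ for
each group $g$ and all $p$ and $j$. These sets have size $d^2$ and are pairwise disjoint.

Suppose that (b) holds and that some ordering has weak $2$-coloring number less than $d^3/256$. Define the time of a stack as the
$(3d/4)$-th smallest of the times of its blocks. If $S$ is joined to $S'$, call a pair $(p,j)$ \emph{inverted} if $t(S'_j)<t(S_{p,j})$.
By Lemma~\ref{lemma-link}, the set $\bigcup_{a\in S_{p,j}}Q_1[a]$ then contains at least $d^2/16$ vertices of $S'_j$.

Assume that $t(S')<t(S)$. At least $d/4$ indices $p$ satisfy $t(S_p)\ge t(S)$. For each of them, at least $d/2$ indices $j$ satisfy
$t(S_{p,j})\ge t(S_p)$, while $3d/4$ indices $j$ satisfy $t(S'_j)\le t(S')$. Thus, for at least $d/4$ indices $p$, there are at least
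$d/4$ inverted pairs $(p,j)$. If $S$ belonged to a chain, then for such an index $p$, the set $\bigcup_{a\in S_p}Q_1[a]$ would have at least
$d^3/64$ vertices, contrary to Lemma~\ref{lemma-probe}. Hence, the times increase along each chain and $t(W_e)<t(X_e)$.

It follows that the arcs $e$ with $t(Z_e)<t(X_e)$ form a feedback set, and so they include a group $g$. For each $e\in g$, at least
$d^2/16$ of the $d^2$ pairs are inverted for $X_e$ and $Z_e$. By averaging, some pair $(p,j)$ is inverted for at least $d/16$ arcs of $g$.
Then the union of the sets $Q_1[a]$ over $a\in\bigcup_{e\in g}(X_e)_{p,j}$ has at least $d^3/256$ vertices, again contradicting
Lemma~\ref{lemma-probe}.

Suppose now that $F$ is a feedback set as in (a), and order $V(H)$ so that all arcs outside $F$ go forward. For each $v$ in this order, list
the chain of $v$ stack by stack, and then the stacks $X_e$ with $e$ leaving $v$. The centers of the probes come last. The tail of every link
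precedes its head, except possibly for the links from $X_e$ to $Z_e$ with $e\in F$.

A core vertex has at most $3d$ neighbors in the core. Hence, it reaches at most $9d^2+1$ vertices by paths of length at most two within the
core, and at most $d^2-1$ other core vertices through centers. No center is weakly accessible from it, so at most $10d^2$ vertices are.

For a center $z$, the set $Q_2[z]$ consists of $z$, its $d^2$ feet, and the neighbors of the feet that precede them. The feet form $d$ rows,
and the links entering one row have at most $2d$ tails. Heads of links contribute only through a row of $X_e$ with $e\in F$. There is at most
one such row among the feet, and it contributes at most $d^2$ heads. Therefore, $|Q_2[z]|\le 4d^2+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hard}]
For $m\ge 3$, let $d$ be the largest power of two with $10d\le c$. Then $d>c/20$, which is at least $m$ for large $c$, and
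$d^2/16>10^{-5}c^2$. The claim follows from Lemmas~\ref{lemma-groups} and~\ref{lemma-three}.

For $m=2$, let $d$ be the largest power of two with $10d^2\le c$. Then $d^2>c/40$ and $d^3/256>10^{-5}c^{3/2}$, and we use
Lemmas~\ref{lemma-groups} and~\ref{lemma-two}.
\end{proof}

\end{document}
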